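\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hess}{\nabla^2}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Heat flow and the inverse logarithmic Sobolev inequality\footnote{Keywords: log-concave function, heat flow, logarithmic Sobolev inequality. 2020 Mathematics Subject Classification: 52A40, 39B62.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the inverse logarithmic Sobolev inequality of Artstein-Avidan, Klartag, Sch\"utt and Werner. It rests on one chain-rule computation along the heat flow, and uses neither the affine isoperimetric inequality nor the Blaschke--Santal\'o inequality. The same computation gives a remainder term and the cases of equality.
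\end{abstract}

\section{Introduction}

Many inequalities with Gaussian extremizers can be proved by finding a quantity that is monotone along the heat flow. The method goes back to Stam \cite{Stam} and to Bakry and \'Emery \cite{BE}, and its best known application is the logarithmic Sobolev inequality. We show here that it also gives a short proof of the inverse inequality for log-concave functions found in \cite{AKSW}.

Let us fix the notation. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. Symmetric matrices are ordered as quadratic forms. Integrals are over $\R^n$ unless a domain is shown. For an integrable $f\ge 0$ put $\supp(f)=\{f>0\}$ and
\[
\Ent(f)=\int_{\supp(f)} f\ln f\,dx-\|f\|_{L^1}\ln\|f\|_{L^1}.
\]
For a sufficiently regular probability density $f=e^{-\psi}$, the logarithmic Sobolev inequality \cite{Gross,Stam} reads
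\[
2\Ent(f)+n\ln(2\pi e)\le n\ln\Big(\frac1n\int f\,\Delta\psi\,dx\Big).
\]

The inverse inequality bounds the same left-hand side from below when $f$ is log-concave, that is, when $\psi:\R^n\to\R\cup\{\infty\}$ is convex. By $\Hess\psi(x)$ we mean the Hessian in the second order Taylor expansion of $\psi$ at $x$. If $f$ is $C^2$ in the interior of its support, as in \cite{AKSW}, this expansion exists almost everywhere on $\supp(f)$, because the boundary of a convex set has measure zero. By Alexandrov's theorem \cite[Section 6.4]{EG} the same is true for every log-concave $f$. The reader interested only in the $C^2$ case will not need that theorem.

\begin{theo}\label{main}
Let $f=e^{-\psi}$ be a log-concave function on $\R^n$ with $0<\int f\,dx<\infty$. Then
\begin{equation}\label{ineq}
\int_{\supp(f)} f\,\ln\det(\Hess\psi)\,dx\le 2\Big[\Ent(f)+\|f\|_{L^1}\,\frac n2\ln(2\pi e)\Big].
\end{equation}
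The right-hand side is finite, and the left-hand side is well defined in $[-\infty,\infty)$. Equality holds for $f(x)=Ce^{-\langle A(x-x_0),x-x_0\rangle}$ whenever $C>0$, $x_0\in\R^n$ and $A$ is positive definite.
\end{theo}

This contains \cite[Theorem 1]{AKSW}, where smoothness and integrability are assumed in addition. The proof there applies the affine isoperimetric inequality to convex bodies in $\R^{n+s}$ and lets $s\to\infty$, and the authors ask for a direct argument. Caglar, Fradelizi, Gu\'edon, Lehec, Sch\"utt and Werner \cite{CFGLSW} found a much shorter proof, removed the additional assumptions, and showed that only Gaussians give equality. They deduce \eqref{ineq} from the functional Blaschke--Santal\'o inequality \cite{AKM,Ball,Leh1} by means of the Legendre transform, McCann's change of variables formula \cite{McC} and the Gauss--Green formula on $\supp(f)$. The sharp constant thus comes from the Blaschke--Santal\'o inequality, which needs a proof of its own, for instance by induction on the dimension \cite{Leh1} or by stochastic calculus \cite{CFM,Leh2}.

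The proof below needs none of these steps. Apart from calculus and basic integration theory, it uses two classical qualitative facts.
\begin{itemize}
\item[(A)] A log-concave function with finite positive integral satisfies $f(x)\le Ce^{-c\|x\|}$ for some $C,c>0$ \cite[Lemma 2.2.1]{BGVV}. In particular, $f$ is bounded, and $\|x\|^2f$ and $f\ln f$ are integrable.
\item[(B)] The convolution of two integrable log-concave functions is log-concave \cite{DKH,Pre}.
\end{itemize}

Here is the idea. For a log-concave probability density $f$ and $t>0$, set
\begin{equation}\label{flow}
g_t(x)=(2\pi t)^{-n/2}e^{-\|x\|^2/(2t)},\qquad f_t=f*g_t=e^{-\psi_t},\qquad H_t=\Hess\psi_t .
\end{equation}
When $\int f_t(\ln\det H_t+2\psi_t)\,dx$ is differentiated in $t$, the Fisher information appears twice, with opposite signs, and a sum of squares remains. So this quantity increases, and for large $t$ it is easily compared with its Gaussian value $n\ln(2\pi e)$. Keeping the squares gives the following complement to Theorem \ref{main}.

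\begin{theo}\label{remainder}
Let $f$ be a log-concave probability density, and let $\delta(f)$ be the right-hand side of \eqref{ineq} minus the left-hand side. Then
\[
\delta(f)\ge\frac12\int_0^\infty t^2\int f_t\sum_{k=1}^n\|\partial_kH_t\|_{HS}^2\,dx\,dt .
\]
Consequently, the functions listed in Theorem \ref{main} are the only cases of equality in \eqref{ineq}.
\end{theo}

Closest in method are the papers of Nakamura and Tsuji \cite{NT} and of Cordero-Erausquin, Gozlan, Nakamura and Tsuji \cite{CGNT}. They show that the volume product of an even function increases along the heat flow; see \cite{CFL} for functions that are not even. In that approach the sign of the derivative comes from the Brascamp--Lieb variance inequality, whereas here it comes from a pointwise computation. The evolution equation for $H_t$ and the bound $H_t\le \Id/t$, both derived below, are familiar from Hamilton's matrix Harnack estimate \cite{Ham}. A geometric precedent is Andrews' proof of the affine isoperimetric inequality by the affine normal flow \cite{And}. To our knowledge, the monotonicity in Proposition \ref{mono} and its use for \eqref{ineq} are new.

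\section{Heat flow for log-concave densities}

Both sides of \eqref{ineq} are invariant under translations and homogeneous of degree one in $f$. We therefore assume from now on that
\[
\int f\,dx=1,\qquad \int xf\,dx=0,\qquad\text{and we put}\quad \sigma^2=\int\|x\|^2f\,dx .
\]
The function $f_t(x)$ in \eqref{flow} is positive and smooth on $(0,\infty)\times\R^n$, and
\begin{equation}\label{heat}
2\partial_tf_t=\Delta f_t,\qquad \int f_t\,dx=1,\qquad \int\|x\|^2f_t\,dx=\sigma^2+nt .
\end{equation}
By (B) we have $H_t\ge0$. To keep the logarithm of the determinant bounded below, we add a multiple of the identity.

\begin{defn}
For a fixed $\eps>0$ and all $t>0$, let
\[
M_t=H_t+\eps\,\Id,\qquad w_t=\ln\det M_t+2\psi_t,\qquad F_\eps(t)=\int f_tw_t\,dx .
\]
\end{defn}

\begin{prop}\label{mono}
The function $F_\eps$ is finite and non-decreasing on $(0,\infty)$, and
\begin{equation}\label{large}
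F_\eps(t)\le n\ln(2\pi e)+n\ln(1+\eps t)+\frac{2\sigma^2}{t}.
\end{equation}
\end{prop}

We prepare the proof with two pointwise statements. The first gives \eqref{large} and all the integrability we need.

\begin{lem}\label{bounds}
We have $H_t\le\Id/t$ and, with $c_\eps=n\ln\eps-2\ln\sup f$,
\[
c_\eps\le w_t(x)\le n\ln\big(2\pi(1+\eps t)\big)+\frac{\|x\|^2+\sigma^2}{t}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{bounds}]
By H\"older's inequality, the function
\[
\frac{\|x\|^2}{2t}-\psi_t(x)=\ln\int e^{\langle x,y\rangle/t}g_t(y)f(y)\,dy
\]
is convex. Hence $H_t\le\Id/t$, and $n\ln\eps\le\ln\det M_t\le n\ln(\eps+1/t)$. Next, $f_t\le\sup f$ and Jensen's inequality give
\[
-2\ln\sup f\le2\psi_t(x)\le-2\int f(y)\ln g_t(x-y)\,dy=n\ln(2\pi t)+\frac{\|x\|^2+\sigma^2}{t}.
\]
Adding the two estimates proves the lemma.
\end{proof}

The second statement is the main computation.

\begin{lem}\label{key}
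Let $Q_t=\sum_{k=1}^n\big\|M_t^{-1/2}(\partial_kH_t)M_t^{-1/2}\big\|_{HS}^2$. Then
\begin{equation}\label{pointwise}
2\partial_t(f_tw_t)\ge\Delta\big(f_t(w_t+2)\big)+f_tQ_t .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{key}]
By the heat equation and the product rule, every smooth function $u(t,x)$ satisfies
\begin{equation}\label{L}
(2\partial_t-\Delta)(f_tu)=f_t\,Lu,\qquad\text{where}\quad Lu=2\partial_tu-\Delta u+2\langle\nabla\psi_t,\nabla u\rangle .
\end{equation}
In terms of $\psi_t$, the heat equation says that
\[
2\partial_t\psi_t=-\frac{\Delta f_t}{f_t}=\Delta\psi_t-\|\nabla\psi_t\|^2 .
\]
Differentiating twice in $x$ gives $2\partial_tH_t=\Delta H_t-2\sum_k(\partial_k\psi_t)\,\partial_kH_t-2H_t^2$. Thus, with $L$ acting on matrices entry by entry,
\begin{equation}\label{LH}
L\psi_t=\|\nabla\psi_t\|^2,\qquad LH_t=-2H_t^2 .
\end{equation}
For any first order derivative $\partial$, in $t$ or in $x$, we have $\partial\ln\det M_t=\tr(M_t^{-1}\partial H_t)$ and $\partial(M_t^{-1})=-M_t^{-1}(\partial H_t)M_t^{-1}$. Hence
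\[
\Delta\ln\det M_t=\tr(M_t^{-1}\Delta H_t)-\sum_{k=1}^n\tr\big((M_t^{-1}\partial_kH_t)^2\big)=\tr(M_t^{-1}\Delta H_t)-Q_t,
\]
and therefore
\[
L\ln\det M_t=Q_t+\tr(M_t^{-1}LH_t)=Q_t-2\tr(M_t^{-1}H_t^2)\ge Q_t-2\Delta\psi_t .
\]
The last step holds because $\lambda^2/(\lambda+\eps)\le\lambda$ for each eigenvalue $\lambda\ge0$ of $H_t$. Together with \eqref{LH}, this gives
\[
Lw_t\ge Q_t-2\Delta\psi_t+2\|\nabla\psi_t\|^2=Q_t+2\,\frac{\Delta f_t}{f_t}.
\]
Multiplying by $f_t$ and using \eqref{L}, we obtain \eqref{pointwise}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
Integrate the bounds of Lemma \ref{bounds} against $f_t$ and use \eqref{heat}. This proves \eqref{large}, and shows that $\int f_t|w_t|\,dx$ is bounded for $t$ in any interval $[a,b]\subset(0,\infty)$.

Take a smooth, compactly supported $\chi:\R^n\to[0,1]$ with $\chi(0)=1$, and let $\chi_R(x)=\chi(x/R)$. Multiply \eqref{pointwise} by $\chi_R$, integrate over $[a,b]\times\R^n$, and move the Laplacian onto $\chi_R$:
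\[
2\int\chi_R\,(f_bw_b-f_aw_a)\,dx\ge\int_a^b\!\!\int f_t(w_t+2)\,\Delta\chi_R\,dx\,dt+\int_a^b\!\!\int\chi_Rf_tQ_t\,dx\,dt .
\]
Let $R\to\infty$. The first term on the right tends to zero, since $\sup|\Delta\chi_R|=O(R^{-2})$. Dominated convergence on the left and Fatou's lemma in the last term yield
\begin{equation}\label{increment}
F_\eps(b)-F_\eps(a)\ge\frac12\int_a^b\!\!\int f_tQ_t\,dx\,dt\ge0,
\end{equation}
as required.
\end{proof}

\section{The inverse inequality}

With our normalization, \eqref{ineq} takes the form
\begin{equation}\label{normalized}
\int_{\supp(f)}f\,\big(\ln\det(\Hess\psi)+2\psi\big)\,dx\le n\ln(2\pi e).
\end{equation}
We first check the Gaussian case.

\begin{exam}\label{gauss}
Let $f(x)=\pi^{-n/2}(\det A)^{1/2}e^{-\langle Ax,x\rangle}$ with $A$ positive definite. Then $\Hess\psi=2A$, so $\ln\det(\Hess\psi)+2\psi=n\ln(2\pi)+2\langle Ax,x\rangle$. Since $\int\langle Ax,x\rangle f\,dx=n/2$, equality holds in \eqref{normalized}.
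\end{exam}

\begin{proof}[Proof of Theorem \ref{main}]
We use the standard fact that, as $t\to0$,
\begin{equation}\label{conv}
\psi_t(x)\to\psi(x)\qquad\text{and}\qquad H_t(x)\to\Hess\psi(x)
\end{equation}
at every interior point $x$ of $\supp(f)$ where $\psi$ has a second order Taylor expansion. To verify it, write $f(x+z)=P(z)+r(z)$, where $P$ is a polynomial of degree at most two and $r(z)=o(\|z\|^2)$ as $z\to0$. Since $f$ is bounded, $|r(z)|\le C\|z\|^2$ for all $z$. We have $f_t(x+\cdot)=P+\frac t2\Delta P+r*g_t$. For every multi-index $\alpha$ with $|\alpha|\le2$, dominated convergence gives
\[
\partial^\alpha(r*g_t)(0)=t^{-|\alpha|/2}\int r(-\sqrt t\,y)\,\partial^\alpha g_1(y)\,dy\longrightarrow0 .
\]
So $\partial^\alpha f_t(x)\to\partial^\alpha P(0)$. As $P(0)>0$ and $-\ln P(z)=\psi(x+z)+o(\|z\|^2)$, this proves \eqref{conv}.

Now apply Fatou's lemma, as $t\to0$, to the functions $f_t(w_t-c_\eps)$, which are non-negative by Lemma \ref{bounds}. Since $\int f_t\,dx=\int f\,dx=1$, the constant $c_\eps$ cancels, and \eqref{conv} gives
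\begin{equation}\label{small}
\int_{\supp(f)}f\,\big(\ln\det(\Hess\psi+\eps\,\Id)+2\psi\big)\,dx\le\lim_{t\to0}F_\eps(t).
\end{equation}
The limit exists and is finite by Proposition \ref{mono} and the bound $F_\eps\ge c_\eps$. By (A), $f\psi$ is integrable on $\supp(f)$. The case $\eps=1$ of \eqref{small} therefore shows that the positive part of $f\ln\det(\Hess\psi)$ is integrable, so both sides of \eqref{ineq} are defined as claimed.

Finally, $\det(\Hess\psi)\le\det(\Hess\psi+\eps\,\Id)$. By \eqref{small} and Proposition \ref{mono}, for all $\eps,T>0$,
\[
\int_{\supp(f)}f\,\big(\ln\det(\Hess\psi)+2\psi\big)\,dx\le F_\eps(T)\le n\ln(2\pi e)+n\ln(1+\eps T)+\frac{2\sigma^2}{T}.
\]
Letting $\eps\to0$ and then $T\to\infty$ proves \eqref{normalized}. The assertion about equality is Example \ref{gauss}.
\end{proof}

\section{Equality}

It remains to make use of the term $Q_t$, of which only the sign was needed so far.

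\begin{proof}[Proof of Theorem \ref{remainder}]
We may assume that $\delta(f)<\infty$. By Lemma \ref{bounds}, the eigenvalues of $M_t$ are at most $(1+\eps t)/t$. Computing the Hilbert--Schmidt norms in an orthonormal eigenbasis of $M_t$, we find
\[
Q_t\ge\frac{t^2}{(1+\eps t)^2}\sum_{k=1}^n\|\partial_kH_t\|_{HS}^2 .
\]
By \eqref{small}, $\lim_{a\to0}F_\eps(a)\ge n\ln(2\pi e)-\delta(f)$. Taking $b=T$ and $a\to0$ in \eqref{increment}, and using \eqref{large}, we get
\[
\frac12\int_0^T\frac{t^2}{(1+\eps t)^2}\int f_t\sum_{k=1}^n\|\partial_kH_t\|_{HS}^2\,dx\,dt\le\delta(f)+n\ln(1+\eps T)+\frac{2\sigma^2}{T}.
\]
The stated bound follows by monotone convergence, as $\eps\to0$ and then $T\to\infty$.

Suppose that $\delta(f)=0$. By continuity, all third order space derivatives of $\psi_t$ vanish for every $t>0$. In particular, $f*g_1$ is a centered Gaussian density. Its covariance matrix is $\Sigma+\Id$, where $\Sigma$ is the covariance matrix of $f$, which is positive definite because $f$ is a density. Dividing characteristic functions, we see that the characteristic function of $f$ is $e^{-\langle\Sigma\xi,\xi\rangle/2}$. Hence $f$ equals a Gaussian density almost everywhere. The convex set $\supp(f)$ is then all of $\R^n$, so $f$ is continuous and the two functions agree everywhere.
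\end{proof}

\end{document}
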